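# Density integration of interval functions: an exact duality for nonlocal perimeters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henstock proved that an interval function on the line has a density integral over every measurable set if and only if its Burkill integral exists and is absolutely continuous. We strengthen this equivalence to an exact identity: the largest oscillation of the density sums equals the distance to the absolutely continuous additive functions. The identity holds in every dimension, and for the sets of finite perimeter with respect to any radially nonincreasing kernel. Integrable kernels give Henstock's case. In general, the density integrals all exist exactly when the interval function is, up to variation zero, a bounded nonlocal flux plus a measure absolutely continuous with respect to an explicit Hausdorff measure. We also prove Saks's strong density theorem outside a null set for that Hausdorff measure.

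## 1. Introduction

### 1.1 Definitions

Let $W=[0,1)^n$. A *box* is a product $T$ of bounded intervals $[a_i,b_i)$ with $a_i<b_i$, and $\ell(T)$ is its longest side. A *figure* is a finite union of boxes in $W$.

Fix $0\le\rho<1$, and call $T$ *admissible* if its shortest side is at least $\rho\,\ell(T)$. The choice $\rho=0$ gives Burkill's extended integral and $\rho>0$ gives Kempisty's; see [H, Ch. 2]. For $n=1$ all intervals are admissible, so we then take $\rho>0$.

A *packing* $\pi$ is a finite disjoint family of admissible boxes in $W$. Its mesh is $\|\pi\|=\max_{T\in\pi}\ell(T)$. A *division* is a packing with union $W$. Every figure is the union of a packing of arbitrarily small mesh. We write $\Delta_k$ for the division into dyadic cubes of side $2^{-k}$.

An *interval function* $g$ is any real function of admissible boxes. Boxes may carry labels on which $g$ depends, such as Henstock's bracket conventions. Auxiliary boxes in the proofs then receive arbitrary labels. Put
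$$g(\pi)=\sum_{T\in\pi}g(T),\qquad \overline{\int} g=\limsup_{\|D\|\to0}g(D),\qquad \operatorname{Var}g=\overline{\int}|g|,$$
where $D$ ranges over divisions.

An *additive function* is a finitely additive real function on figures. By the Saks–Henstock lemma, $g(D)$ has a finite limit exactly when $\operatorname{Var}(g-G)=0$ for some additive $G$. This $G$ is the *Burkill integral* of $g$.

For measurable $E\subset W$ the *density sums* are
$$S_D(g;E)=\sum_{T\in D}g(T)\frac{|E\cap T|}{|T|}.$$
Let $\operatorname{osc}(g;E)$ be the difference of their upper and lower limits as $\|D\|\to0$, taken to be $\infty$ if either limit is infinite. When it is zero, the common limit is the *density integral* of $g$ over $E$.

### 1.2 Known results

**Density integration.** For $n=1$, Henstock [H, Ch. 3, (6.03) and (6.07)] proved:

* $\operatorname{osc}(g;E)<\infty$ for all measurable $E$ if and only if $\operatorname{Var}g<\infty$.
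* $\operatorname{osc}(g;E)=0$ for all measurable $E$ if and only if $g$ has an absolutely continuous Burkill integral.

These results are closely related to the Nikodym and Vitali–Hahn–Saks theorems. Their qualitative extension to $n>1$ alone is not claimed as a contribution here.

**Rough integrators.** More regular sets admit integrators of infinite variation. Following work of Young and Züst, Bouafia [B1, §7] established a duality between $W^{s,1}$ and the Hölder charges, which satisfy $|H(Q)|\le C\ell(Q)^{n-s}$ on dyadic cubes. Such charges therefore act on sets of finite fractional perimeter; see also the survey [B2]. This gives a sufficient condition for integration. I know of no earlier necessary and sufficient condition for convergence of the density sums over these sets, even for $n=1$.

**Densities.** Ponce and Spector [PS] proved the fractional boxing inequality, and showed that $W^{s,1}$ functions have Lebesgue points, with respect to balls, $\mathcal H^{n-s}$-almost everywhere. The inequality is extended in [KLLZ, HLLW]. For boxes of arbitrary shape, Saks's strong density theorem [S] has a Lebesgue-null exceptional set. Capacitary estimates for the strong maximal function are known for Sobolev exponents $p>1$ [LXY].

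### 1.3 New results

Let $K\ge0$ be a radially nonincreasing kernel on $\mathbb R^n$ with $0<\int\min(1,|z|)K(z)\,dz<\infty$. Define
$$P(E)=\int_E\int_{\mathbb R^n\setminus E}K(x-y)\,dy\,dx,$$
$$\psi(r)=\int\min(r,|z|)K(z)\,dz,\qquad h(r)=r^{n-1}\psi(r).$$
Let $\mathcal H^h_\infty(Z)$ be the infimum of $\sum h(r_i)$ over countable covers of $Z$ by balls of radii $r_i$. Call $Z$ *$h$-null* if this is zero, or equivalently if its Hausdorff measure $\mathcal H^h(Z)$ is zero. We use four classes.

* $AC_K$ consists of the additive $G$ such that $G(A)\to0$ as $P(A)\to0$ over figures $A$.
* A *diffuse measure* is a finite signed Borel measure on $\overline W$ that vanishes on $h$-null sets.
* A *flux* is a set function $\Phi(E)=\int_E\int_{\mathbb R^n\setminus E}V(x,y)K(x-y)\,dy\,dx$, where $V$ is bounded, measurable and antisymmetric.
* $\mathcal J$ consists of the open $E\subset W$ with $P(E)<\infty$ and $h$-null topological boundary. These sets are Jordan measurable.

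Theorems A and B assume:

> **(H)** At least one of the following holds: $\rho>0$; $K\in L^1$; $\operatorname{Var}g<\infty$.

This is no restriction when $n=1$. Proposition 9 shows that it cannot be dropped when $n\ge2$.

**Theorem A (exact duality).** *Under (H), the following holds in $[0,\infty]$:*
$$\sup_{E\subset W,\ P(E)<\infty}\operatorname{osc}(g;E)=\min_{G\in AC_K}\left(\overline{\int}(g-G)^++\overline{\int}(g-G)^-\right).$$

**Theorem B (structure).** *Assume (H).*

*(i) The following are equivalent:*

* *(a) $\operatorname{osc}(g;E)<\infty$ whenever $P(E)<\infty$;*
* *(b) $\operatorname{osc}(g;E)<\infty$ for all $E\in\mathcal J$;*
* *(c) $\operatorname{Var}(g-\Phi)<\infty$ for some flux $\Phi$.*

*(ii) The following are equivalent:*

* *(a) the density integral of $g$ exists over every $E\subset W$ with $P(E)<\infty$;*
* *(b) it exists over every $E\in\mathcal J$;*
* *(c) $g$ has a Burkill integral belonging to $AC_K$;*
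* *(d) $\operatorname{Var}(g-\Phi-\mu)=0$ for some flux $\Phi$ and diffuse measure $\mu$.*

*The density integral is then $\Phi(E)+\mu(E^1)$, where $E^1$ is the set of points at which $E$ has Lebesgue density one.*

If $K\in L^1$, then $P(E)\asymp|E|$ for $E\subset W$, and $h(r)\asymp r^n$ for $r\le1$. Fluxes are then measures with bounded density. So Theorem B contains both results of Henstock quoted above. Theorem A strengthens them even in that case.

**Corollary C.** *Let $K(z)=|z|^{-n-s}$ with $0<s<1$, and let $\rho>0$. Then $g$ is density integrable over every set of finite $s$-perimeter in $W$ if and only if it has a Burkill integral of the form $H+\mu$, where $H$ is additive, $|H(T)|\le C\ell(T)^{n-s}$ for all boxes $T\subset W$, and $\mu\ll\mathcal H^{n-s}$ is a finite signed measure.*

For example, let $n=1$ and $g([a,b))=F(b)-F(a)$. The condition says that $F=F_1+F_2$, where $F_1$ is $(1-s)$-Hölder and $F_2$ is continuous and of bounded variation with $dF_2\ll\mathcal H^{1-s}$.

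Boxes of arbitrary shape require a refinement of Saks's theorem. The *strong density* of $E$ at $x$ is the limit of $|E\cap R|/|R|$ over all boxes $R$ with $x\in\overline R$ and $\ell(R)\to0$. Write $\operatorname{Per}$ for De Giorgi's perimeter and $\partial^*$ for the measure-theoretic boundary.

**Theorem D (strong density).** *Let $E\subset W$ be measurable.*

*(i) If $P(E)<\infty$, then $E$ has strong density $0$ or $1$ outside an $h$-null set.*

*(ii) If $\operatorname{Per}(E)<\infty$, then $E$ has strong density $0$ or $1$ at $\mathcal H^{n-1}$-almost every point outside $\partial^*E$.*

For De Giorgi's perimeter the integrability criterion changes.

**Theorem E (endpoint).** *Let $n\ge2$ and $0\le\rho<1$. A finite signed Borel measure $\mu$ on $(0,1)^n$ is density integrable over every $E\subset W$ with $\operatorname{Per}(E)<\infty$ if and only if $|\mu|$ vanishes on every countably $\mathcal H^{n-1}$-rectifiable set.*

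As usual, such sets include the $\mathcal H^{n-1}$-null sets.

## 2. Perimeter estimates

Unspecified constants may depend on $n$, $K$ and $\rho$. The function $\psi$ is positive, nondecreasing and concave, with $\psi(0+)=0$. Hence $h$ is nondecreasing, $h(r)/r^n$ is nonincreasing, and hyperplanes are $h$-null. For a suitable positive measure $\kappa$,
$$K=\int_0^\infty 1_{\{|z|<t\}}\,d\kappa(t)\quad\text{a.e.}\tag{1}$$

Put $[u]=\frac12\int\|u(\cdot+z)-u\|_1K(z)\,dz$, so that $P(X)=[1_X]$. Fubini's theorem gives the coarea formula
$$[u]=\int_0^\infty\big(P(\{u>t\})+P(\{u<-t\})\big)\,dt.\tag{2}$$

Each of $P(X\cup Y)$, $P(X\cap Y)$ and $P(X\setminus Y)$ is at most $P(X)+P(Y)$. By Fatou's lemma, $P$ is lower semicontinuous under almost everywhere convergence, and so is countably subadditive.

For a box $T$, a slab $S=W\cap\{a\le x_1<a+\delta\}$ and a measurable $X\subset W$,
$$P(T)\le Ch(\ell(T)),\qquad P(S)\le C\psi(\delta),\qquad |X|\le CP(X).\tag{3}$$
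The first two bounds follow from $|T\triangle(T+z)|\le C\ell(T)^{n-1}\min(\ell(T),|z|)$ and $|S\triangle(S+z)|\le C\min(\delta,|z|)$. For the third, note that if $N|z|>\sqrt n$ then
$$2|X|=|X\triangle(X+Nz)|\le N|X\triangle(X+z)|.$$
Integrate this over an annulus on which $K>0$.

A *step function* is a linear combination of indicators of figures. Additive functions extend linearly to step functions.

**Lemma 1 (slicing).** *For each $\eta>0$ there is $C_\eta$ such that every figure $A$ is a disjoint union of at most $1+C_\eta P(A)$ figures, each with $P\le\eta$. Consequently, if $F$ is additive and $|F(A)|\le a$ whenever $P(A)\le\eta$, then*
$$|F(u)|\le a\big(2\|u\|_\infty+C_\eta[u]\big)$$
*for every step function $u$.*

*Proof.* We may assume $P(A)>\eta$. Choose $\delta$ so that slabs of width at most $\delta$ have $P\le\eta/2$. For any slab $S$,
$$P(A\cap S)\le P(S)+\int_{A\cap S}\int_{\mathbb R^n\setminus A}K(x-y)\,dy\,dx.$$
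As a function of $S$, the last term is an absolutely continuous measure of mass $P(A)$. Cut $W$ into at most $\lceil1/\delta\rceil+2P(A)/\eta$ slabs, each of width at most $\delta$ and mass at most $\eta/2$. This proves the first assertion.

It follows that $|F(A)|\le a(1+C_\eta P(A))$ for all figures. Integrate this over the level sets of $u$ and use (2). ∎

Let $u_T$ be the mean of $u$ on $T$, and put $M_Du=\sum_{T\in D}u_T1_T$. For additive $G$ we have $S_D(G;E)=G(M_D1_E)$.

**Lemma 2 (averaging).** *Let $u\in L^1$ vanish outside $W$, with $[u]<\infty$. If $\rho>0$ or $K\in L^1$, then $[u-M_Du]\to0$ as $\|D\|\to0$. In particular, $[u-M_{\Delta_k}u]\to0$ for every $K$.*

*Proof.* Approximation by continuous functions gives $\|u-M_Du\|_1\to0$. This settles the case $K\in L^1$.

Let $\rho>0$. Write $[\cdot]_t$ for the seminorm of the kernel $1_{\{|z|<t\}}$. For each $t$ we have $[u-M_Du]_t\to0$. By (1) and dominated convergence, it suffices to prove
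$$[u-M_Du]_t\le C[u]_t\quad\text{uniformly in }D\text{ and }t.\tag{4}$$

Put $L_Dv=\sum_{T\in D}(v-v_T)1_T$. Then $\|L_Dv\|_1\le2\|v\|_1$. For smooth $v$, the Poincaré and trace inequalities on admissible boxes bound the total variation of the distributional gradient of $L_Dv$ by
$$\sum_{T\in D}\Big(\int_T|\nabla v|+\int_{\partial T}|v-v_T|\Big)\le C\|\nabla v\|_1.$$
Let $v$ be a standard mollification of $u$ at scale $t$. Then $\|u-v\|_1+t\|\nabla v\|_1\le Ct^{-n}[u]_t$. Therefore
$$[L_Du]_t\le[L_D(u-v)]_t+[L_Dv]_t\le Ct^n\|u-v\|_1+Ct^{n+1}\|\nabla v\|_1\le C[u]_t.$$
Since $L_Du=u-M_Du$, this is (4). ∎

The next lemma adapts the boxing argument of Gustin [G] and Ponce–Spector [PS] to general kernels.

**Lemma 3 (boxing).** *If $X\subset\mathbb R^n$ has finite measure, then $\mathcal H^h_\infty(\operatorname{int}X)\le CP(X)$.*

*Proof.* Let $u=1_X$. Each $x\in\operatorname{int}X$ is the centre of a ball $B=B(x,r)$ with $|X\cap B|=|B|/2$. These radii are bounded. We claim that
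$$I(B):=\int_B\int_{\mathbb R^n}|u(y)-u(z)|K(y-z)\,dz\,dy\ge c_nh(r).\tag{5}$$
Both sides are linear in $K$. By (1) we may take $K=1_{\{|z|<t\}}$, for which $h(r)\le C_nr^{n-1}t^n\min(r,t)$.

If $t\ge2r$, restrict $z$ to $B(x,t/2)$. Since $\int_B|u(y)-u(z)|\,dy=|B|/2$, we get $I(B)\ge c_nr^nt^n$.

If $t<2r$, put $N=\lceil2r/t\rceil$ and $\phi(v)=\int_{B\cap(B-v)}|u(y+v)-u(y)|\,dy$. Convexity of $B$ gives $\phi(v)\le N\phi(v/N)$. Hence
$$\tfrac12|B|^2=\int_{|v|<2r}\phi\le N^{n+1}\int_{|v|<t}\phi\le N^{n+1}I(B).$$
So $I(B)\ge c_nr^{n-1}t^{n+1}$, and (5) follows.

Choose a disjoint subfamily $B_i$ whose fivefold enlargements cover $\operatorname{int}X$. Then $\sum h(5r_i)\le C\sum I(B_i)\le2CP(X)$. ∎

With the relative isoperimetric inequality in place of (5), this is the classical proof that $\mathcal H^{n-1}_\infty(\operatorname{int}X)\le C\operatorname{Per}(X)$.

## 3. The strong density theorem

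For $0<\theta<1$, let $O_\theta(X)$ be the union of the closures of all boxes $R$, of any shape, with $|X\cap R|>\theta|R|$.

**Lemma 4.** *If $|X|<\infty$, then*
$$\mathcal H^h_\infty(O_\theta(X))\le C\theta^{-n}P(X),\qquad \mathcal H^{n-1}_\infty(O_\theta(X))\le C\theta^{-n}\operatorname{Per}(X).$$

The proof iterates one-dimensional maximal operators, following Jessen, Marcinkiewicz and Zygmund. It also uses the principle of Crandall and Tartar [CT] that a monotone mass-preserving map is an $L^1$ contraction.

*Proof.* We may take $X$ Borel. Put $\tau=\theta/n$. For $e\in\{\pm e_1,\dots,\pm e_n\}$ and a Borel set $Y$ of finite measure, define the Borel set
$$\Gamma_eY=\Big\{x:\int_0^r1_Y(x+te)\,dt>\tau r\text{ for some }r>0\Big\}.$$

Consider a line parallel to $e$ on which $Y$ has finite length. On this line, $\Gamma_eY$ is open and contains almost all of $Y$. By Riesz's rising sun lemma, $Y$ occupies exactly the fraction $\tau$ of each of its components. Fubini's theorem gives
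$$|\Gamma_eY|=|Y|/\tau.$$
Since $\Gamma_e$ is monotone,
$$|\Gamma_eY\triangle\Gamma_eY'|\le|\Gamma_e(Y\cup Y')|-|\Gamma_e(Y\cap Y')|=|Y\triangle Y'|/\tau.$$

Set $X_0=X$ and $X_i=\Gamma_{e_i}X_{i-1}\cup\Gamma_{-e_i}X_{i-1}$. These operations commute with translations, so for all $z$,
$$|X_n\triangle(X_n+z)|\le(2/\tau)^n|X\triangle(X+z)|.$$
Thus $P(X_n)\le(2/\tau)^nP(X)$. The same inequality holds for $\operatorname{Per}$, by its characterization through difference quotients.

By Lemma 3 and the remark after it, it remains to show that $O_\theta(X)\subset\operatorname{int}X_n$. After a slight enlargement, each point of $O_\theta(X)$ lies in an open box $R$ with $|X\cap R|>\theta|R|$. Let $\mathcal A_i$ denote averaging in the $i$th variable over the $i$th side of $R$. Everywhere on $R$ we have
$$\mathcal A_i1_{X_{i-1}}\le\tau+1_{X_i},$$
because an average exceeding $\tau$ forces one of the two one-sided averages to exceed $\tau$. Iterating gives
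$$\theta<\mathcal A_n\cdots\mathcal A_11_X\le\theta+1_{X_n}\quad\text{on }R.$$
Hence $R\subset X_n$. ∎

**Proof of Theorem D.** Let $N_\theta$ be the set of points at which both $|R\cap E|/|R|$ and $|R\setminus E|/|R|$ have upper limit greater than $\theta$. Outside the union of the $N_\theta$ over rational $\theta\in(0,1)$, the strong density is $0$ or $1$.

For any measurable $A$,
$$N_\theta\subset\partial A\cup O_\theta(E\triangle A).\tag{6}$$
Indeed, near an interior point of $A$ we have $R\setminus E\subset E\triangle A$. Near an exterior point we have $R\cap E\subset E\triangle A$.

(i) Put $v=1_E-M_{\Delta_k}1_E$ and $A_t=\{M_{\Delta_k}1_E>t\}$ for $0<t<1$. Then $E\triangle A_t=\{v\ge1-t\}\cup\{v<-t\}$. By (2) and Lemma 2,
$$\int_0^1P(E\triangle A_t)\,dt\le[v]\to0\qquad(k\to\infty).$$
So there are figures $A$ with $P(E\triangle A)$ arbitrarily small. Their boundaries are $h$-null. By (6) and Lemma 4, $N_\theta$ is $h$-null.

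(ii) Lahti [L] proved that for each $\varepsilon>0$ there is a set $A$ with $\|1_A-1_E\|_{BV(\mathbb R^n)}<\varepsilon$ and $\mathcal H^{n-1}(\partial A\setminus\partial^*A)=0$. We have $\partial^*A\subset\partial^*E\cup\partial^*(E\triangle A)$. By the De Giorgi–Federer theorem [AFP, §3.5],
$$\mathcal H^{n-1}(\partial^*(E\triangle A))=\operatorname{Per}(E\triangle A)<\varepsilon.$$
Now (6) and Lemma 4 give $\mathcal H^{n-1}_\infty(N_\theta\setminus\partial^*E)\le C\theta^{-n}\varepsilon$. Let $\varepsilon\to0$. ∎

## 4. Additive functions

**Lemma 5.** *Let $E\subset W$ with $P(E)<\infty$.*

*(a) Every diffuse measure $\mu$ belongs to $AC_K$ and has density integral $\mu(E^1)$ over $E$.*

*(b) Every flux belongs to $AC_K$. If $\rho>0$ or $K\in L^1$, every $G\in AC_K$ has a density integral over $E$. For a flux $\Phi$ it equals $\Phi(E)$.*

*Proof.* (a) Suppose that figures $A_j$ satisfy $P(A_j)\le2^{-j}$ and $|\mu|(A_j)\ge\varepsilon$. By Lemma 3, $\limsup A_j$ is $h$-null. Its $|\mu|$-measure is at least $\varepsilon$, a contradiction. So $\mu\in AC_K$.

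By Theorem D(i), $M_D1_E\to1_{E^1}$ at $|\mu|$-almost every point, along any sequence with $\|D\|\to0$. Apply dominated convergence.

(b) A flux extends to the linear functional
$$\Phi(u)=\tfrac12\iint V(x,y)(u(x)-u(y))K(x-y)\,dx\,dy,\qquad|\Phi(u)|\le\|V\|_\infty[u].\tag{7}$$
Together with Lemma 2, this proves the assertions about fluxes.

For $G\in AC_K$ and $\varepsilon>0$, Lemma 1 gives
$$|S_D(G;E)-S_{D'}(G;E)|\le2\varepsilon+C_{G,\varepsilon}[M_D1_E-M_{D'}1_E].$$
The last term tends to zero by Lemma 2. ∎

From now on we often use that $S_D(g;\cdot)$ is a signed measure with bounded density.

**Lemma 6.** *Let $m$ be a bounded additive function. Let $C_j$ be decreasing figures with $|C_j|\to0$ and $m(C_j)\to b$. After passing to a subsequence, the open set*
$$E=\bigcup_{j\text{ even}}\operatorname{int}(C_j\setminus C_{j+1})$$
*satisfies $\operatorname{osc}(m;E)\ge|b|$.*

*Proof.* Choose the subsequence inductively. Given $C_1,\dots,C_j$, take a division $D_j$ of mesh less than $1/j$ in which each of these figures is a union of boxes. Put $\nu_j=S_{D_j}(m;\cdot)$. Then choose $C_{j+1}$ so that $|\nu_j|(C_{j+1})<1/j$. We obtain
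$$\nu_j(E)=\sum_{i<j,\ i\text{ even}}m(C_i\setminus C_{i+1})+1_{\{j\text{ even}\}}m(C_j)+O(1/j).$$
The series converges absolutely because $m$ is bounded. So the limits along even and odd $j$ differ by $b$. ∎

**Lemma 7.** *Let $m$ be a bounded additive function that is not the restriction of a diffuse measure. Then $m\notin AC_K$, and $\operatorname{osc}(m;E)>0$ for some $E\in\mathcal J$.*

*Proof.* Let $m=m_+-m_-$ be the Jordan decomposition on figures, and put $|m|=m_++m_-$. Integrating continuous functions against $m_\pm$ defines Radon measures $\lambda_\pm$ on $\overline W$. They satisfy
$$\lambda_\pm(\operatorname{int}A)\le m_\pm(A)\le\lambda_\pm(\overline A).$$
If both were diffuse, we would have $m=\lambda_+-\lambda_-$ on figures. So there is a compact $h$-null set $Z$ with $a:=(\lambda_++\lambda_-)(Z)>0$.

Cover $Z$ by the interiors of finitely many cubes $Q_i$ meeting $Z$, with $\sum h(\ell(Q_i))$ as small as we please. Intersect their union with $W$. Repeating this produces decreasing figures $B_j$ such that:

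* $B_j$ contains the intersection of $W$ with a neighbourhood of $Z$, and so $|m|(B_j)\ge a$;
* $\bigcap_j\overline{B_j}=Z$;
* $P(B_j\cap R)\le2^{-j}$ for every box $R$, by (3).

Partition $W$ into boxes $R_i$ with $\sum_i|m(R_i)|>|m|(W)-a/2$. Then
$$\sum_i|m(R_i\cap B_j)|\ge\sum_i|m(R_i)|-|m|(W\setminus B_j)>a/2.$$
Each sequence $m(R_i\cap B_j)$ converges as $j\to\infty$. Hence, for some $i$, the figures $C_j=R_i\cap B_j$ satisfy $m(C_j)\to b\ne0$. Since $P(C_j)\to0$, we have $m\notin AC_K$.

The set $E$ from Lemma 6 has $P(E)\le\sum P(C_j)<\infty$. Its boundary lies in the union of $Z$ and countably many hyperplanes. So $E\in\mathcal J$. ∎

## 5. Uniform boundedness

**Proposition 8.** *Suppose that $\operatorname{osc}(g;E)<\infty$ for all $E\in\mathcal J$. Then there are a flux $\Phi$ and a bounded additive function $m$ with*
$$\operatorname{Var}(g-\Phi-m)\le\operatorname{osc}(g;W)<\infty.$$

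*Proof.* **Step 1: a uniform bound.** We claim that there are $\delta>0$ and $a<\infty$ such that
$$|S_D(g;A)|\le a\quad\text{whenever }\|D\|<\delta\text{ and }A\text{ is a figure with }P(A)\le1.\tag{8}$$
We use a gliding hump localized at a point, as Henstock does in [H, Ch. 3, (6.03)].

Suppose (8) fails. Then there are divisions $D_k$ with $\|D_k\|\to0$ such that, with $\nu_k=S_{D_k}(g;\cdot)$, the function $\gamma=\sup_k|\nu_k(\cdot)|$ is unbounded on figures with $P\le1$. By hypothesis, $\gamma$ is finite on $\mathcal J$, and hence on figures. It is subadditive on disjoint sets.

Call a dyadic cube $Q$ *bad* if $\gamma$ is unbounded on the figures $A\subset Q$ with $P(A)\le\eta$. By Lemma 1 this does not depend on $\eta>0$. The cube $W$ is bad. Since $P(A\cap Q')\le P(A)+P(Q')$, every bad cube has a bad child. So there are nested bad cubes $Q_p$ whose closures shrink to a point.

Start with $p_1=1$. Given $p_j$ and $A_1,\dots,A_{j-1}$, choose a figure $A\subset Q_{p_j}$ and an index $k_j$ with
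$$P(A)\le2^{-j},\qquad|\nu_{k_j}(A)|>j+2+\gamma(A_1\cup\dots\cup A_{j-1}).$$
Choose $p_{j+1}>p_j$ with $|\nu_{k_j}|(Q_{p_{j+1}})<1$ and $P(Q_{p_{j+1}})\le2^{-j}$. Put $A_j=A\setminus Q_{p_{j+1}}$.

The set $E=\bigcup_j\operatorname{int}A_j$ has $P(E)<\infty$. Its boundary lies in one point and countably many hyperplanes, so $E\in\mathcal J$. But $|\nu_{k_j}(E)|>j$ for every $j$. This contradiction proves (8).

**Step 2: an additive limit.** Consider the sets of divisions obtained by prescribing a bound on the mesh and finitely many figures that must be unions of boxes of the division. These sets form a filter base. Along an ultrafilter containing it, put $F(A)=\lim S_D(g;A)$. By (8) and Lemma 1, $F$ is finite and additive, and
$$|F(u)|\le C_g(\|u\|_\infty+[u])$$
for step functions $u$.

Embed the step functions by $u\mapsto(u,\ u(x)-u(y))$ into the direct sum of the step functions with the supremum norm and $L^1(\frac12K(x-y)\,dx\,dy)$. The Hahn–Banach theorem gives $F=m+\Phi$, where $m$ is bounded and $\Phi$ has the form (7) with $V\in L^\infty$. We may replace $V$ by its antisymmetric part, so $\Phi$ is a flux.

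**Step 3: the Saks–Henstock argument.** Let $\alpha_\eta$ and $\beta_\eta$ be the infimum and supremum of $g(D)$ over $\|D\|<\eta$. Let $\pi$ be a packing with $\|\pi\|<\eta$ and union $A$. Complete $\pi$ to a division using the boxes of $D$ outside $A$, and take the limit in $D$ along the ultrafilter. This gives $\alpha_\eta\le g(\pi)+F(W\setminus A)\le\beta_\eta$. Equivalently,
$$\alpha_\eta-F(W)\le(g-F)(\pi)\le\beta_\eta-F(W).$$
Split any division $D$ with $\|D\|<\eta$ according to the sign of $g-F$. We obtain $\sum_{T\in D}|g(T)-F(T)|\le\beta_\eta-\alpha_\eta$. Let $\eta\to0$. ∎

## 6. Proofs of Theorems A and B

Write $\Omega(g)$ for the supremum in Theorem A, and put $N(w)=\overline{\int}w^++\overline{\int}w^-$. Note that $\operatorname{Var}w\le N(w)\le2\operatorname{Var}w$.

### 6.1 The upper bound

Let $G\in AC_K$ with $N(g-G)<\infty$. We first check that $\Omega(G)=0$. If $\rho>0$ or $K\in L^1$, this is Lemma 5(b). Otherwise $\operatorname{Var}g<\infty$, so $G$ has finite variation and is bounded. Lemma 7 then shows that $G$ is a diffuse measure, and Lemma 5(a) applies.

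For every $w$ we have $-w^-(D)\le S_D(w;E)\le w^+(D)$. Hence
$$\Omega(g)=\Omega(g-G)\le N(g-G).$$
In particular, Theorem A holds when $\Omega(g)=\infty$.

### 6.2 Reduction of the lower bound

Suppose $\Omega(g)<\infty$. If $\operatorname{Var}g<\infty$, put $\Phi=0$. Otherwise take $\Phi$ from Proposition 8. Then $w=g-\Phi$ has finite variation, and $\Omega(w)=\Omega(g)$ by (H) and Lemma 5(b). Fix $\Lambda$ such that $\sum_{T\in\pi}|w(T)|\le\Lambda$ for all packings of sufficiently small mesh.

We now use packings that omit a set of small perimeter. Let $U_\eta$ and $L_\eta$ be the supremum and infimum of $w(\pi)$ over packings with
$$\|\pi\|<\eta,\qquad P\big(W\setminus{\textstyle\bigcup}\pi\big)<\eta.$$
Let $U$ and $L$ be their limits as $\eta\downarrow0$. Both are finite. We shall find a diffuse measure $\mu$ such that
$$N(w-\mu)\le U-L\le\Omega(w).\tag{9}$$
Then $G=\Phi+\mu\in AC_K$ attains the minimum, and Theorem A follows.

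### 6.3 Constructing a test set: $U-L\le\Omega(w)$

Choose packings $\pi_k^\pm$ with meshes tending to zero such that
$$w(\pi_k^+)\to U,\qquad w(\pi_k^-)\to L,\qquad P(R_k^\pm)\to0,$$
where $R_k^\pm=W\setminus\bigcup\pi_k^\pm$. Complete them to divisions $D_k^\pm$ with meshes tending to zero. Put
$$\nu_k^\pm=S_{D_k^\pm}(w;\cdot),\qquad\lambda_k=|\nu_k^+|+|\nu_k^-|.$$
Then $\nu_k^\pm(W\setminus R_k^\pm)=w(\pi_k^\pm)$, and $\lambda_k(W)\le2\Lambda$ for large $k$.

We first isolate the mass that concentrates on sets of small perimeter. This follows the subsequence splitting method of Kadec–Pełczyński and Rosenthal. Let
$$a(\eta)=\limsup_k\ \sup\{\lambda_k(B):B\text{ a figure},\ P(B)<\eta\},\qquad a=\lim_{\eta\downarrow0}a(\eta).$$
After passing to a subsequence, there are figures $B_k$ with $P(B_k)\to0$ and $\liminf\lambda_k(B_k)\ge a$. Enlarging them, we may assume $B_k\supset R_k^+\cup R_k^-$.

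Fix $\varepsilon>0$ and choose $\eta$ with $a(2\eta)<a+\varepsilon/2$. For all large $k$ and all figures $A$ with $P(A)<\eta$,
$$\lambda_k(A\setminus B_k)=\lambda_k(A\cup B_k)-\lambda_k(B_k)<\varepsilon.\tag{10}$$

Choose large indices $k_1<k_2<\cdots$. Write $R_j,\nu_j,\pi_j$ for the objects with index $k_j$, taking the sign $+$ for even $j$ and $-$ for odd $j$. By (3), $|B_k|\to0$. So we can arrange that
$$\sum_j\big(P(B_{k_j})+P(R_j)\big)<\eta,\qquad\lambda_{k_j}(B_{k_i})<2^{-i}\varepsilon\quad(i>j).$$

Define
$$Z_0=\varnothing,\qquad Z_j=(Z_{j-1}\setminus B_{k_j})\cup R_j.$$
Then $P(Z_j)<\eta$ and $Z_j\triangle Z_{j-1}\subset B_{k_j}$. Since $\sum|B_{k_j}|<\infty$, the sets $Z_j$ converge almost everywhere to a set $Z$ with $P(Z)\le\eta$. Up to a null set,
$$Z\triangle R_j\subset(Z_{j-1}\setminus B_{k_j})\cup\bigcup_{i>j}B_{k_i}.$$
By (10), $\lambda_{k_j}(Z\triangle R_j)<2\varepsilon$.

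The set $E=W\setminus Z$ therefore has $P(E)<\infty$ and satisfies $|\nu_j(E)-w(\pi_j)|<2\varepsilon$ for all $j$. Hence $\operatorname{osc}(w;E)\ge U-L-4\varepsilon$. Let $\varepsilon\to0$.

### 6.4 Constructing the measure: $N(w-\mu)\le U-L$

Now let $\nu_k=S_{\Delta_k}(w;\cdot)$, with $k$ so large that $|\nu_k|(W)\le\Lambda$. For an integer $p\ge1$, let $B_{k,p}$ be the union of the dyadic cubes $Q\subset W$ with
$$|\nu_k|(Q)>p\,h(\ell(Q)).\tag{11}$$
The density of $\nu_k$ is constant on each cube of $\Delta_k$, and $h(r)/r^n$ is nonincreasing. So if a cube of side less than $2^{-k}$ satisfies (11), its ancestor in $\Delta_k$ does too. Thus $B_{k,p}$ is a union of cubes of $\Delta_k$. It decreases with $p$. The maximal cubes satisfying (11) are disjoint and obey
$$\sum h(\ell(Q))\le\Lambda/p.\tag{12}$$

Let $\nu_{k,p}$ be the restriction of $\nu_k$ to $W\setminus B_{k,p}$. Then $|\nu_{k,p}|(Q)\le p\,h(\ell(Q))$ for every dyadic cube. Hence
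$$|\nu_{k,p}|(B(x,r))\le Cp\,h(r).\tag{13}$$

Pass to a subsequence in $k$ along which $\nu_{k,p}$ converges weakly-star on $\overline W$ for every $p$. Call the limit $\mu_p$. It also satisfies (13), so it is diffuse. The sets $B_{k,p}\setminus B_{k,p+1}$ are disjoint. Lower semicontinuity of the total variation norm therefore gives
$$\sum_p\|\mu_{p+1}-\mu_p\|\le\Lambda.$$
So $\mu_p$ converges in norm to a diffuse measure $\mu$.

**Claim.** *For every figure $A$ and $\varepsilon>0$ there is a packing $\sigma$ inside $A$ with*
$$\|\sigma\|<\varepsilon,\qquad P\big(A\setminus{\textstyle\bigcup}\sigma\big)<\varepsilon,\qquad|w(\sigma)-\mu(A)|<\varepsilon.$$

Let $A_k$ be the union of the cubes of $\Delta_k$ contained in $A$. Let $\sigma$ consist of those cubes that are not in $B_{k,p}$. Then $w(\sigma)=\nu_{k,p}(A_k)$.

For $r\le1$, the $r$-neighbourhood of $\partial A$ is covered by $C_Ar^{1-n}$ balls of radius $r$. By (13), its mass for $|\nu_{k,p}|$ or $|\mu_p|$ is at most $C_Ap\,\psi(r)$. It follows that $\nu_{k,p}(A_k)\to\mu_p(A)$ as $k\to\infty$.

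The set $A\setminus A_k$ is a union of at most $C_A2^{k(n-1)}$ boxes with sides at most $2^{-k}$. Also, each cube in (12) meets $A$ in at most $C_A$ boxes. By (3),
$$P\big(A\setminus{\textstyle\bigcup}\sigma\big)\le C_A\big(\psi(2^{-k})+\Lambda/p\big).$$
Taking first $p$ and then $k$ large proves the claim.

Now let $\pi$ be any packing with $\|\pi\|<\eta$. Apply the claim to $A=W\setminus\bigcup\pi$ with $\varepsilon<\eta$. The packing $\pi\cup\sigma$ is eligible in the definitions of $U_\eta$ and $L_\eta$. Letting $\varepsilon\to0$ gives
$$L_\eta-\mu(W)\le(w-\mu)(\pi)\le U_\eta-\mu(W).$$
Apply this separately to the boxes of a division on which $w-\mu$ is positive and on which it is negative. We get
$$\overline{\int}(w-\mu)^+\le U-\mu(W),\qquad\overline{\int}(w-\mu)^-\le\mu(W)-L.$$
Adding these completes the proof of (9), and of Theorem A. ∎

### 6.5 Proof of Theorem B

(i) The implication (a)⇒(b) is trivial. Proposition 8 gives (b)⇒(c), and Theorem A gives (c)⇒(a).

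(ii) Again (a)⇒(b) is trivial. Lemma 5 gives (d)⇒(c), and Theorem A gives (c)⇒(a).

Assume (b). Proposition 8 gives $\operatorname{Var}(g-\Phi-m)=0$ with $m$ bounded and additive. If $\operatorname{Var}g<\infty$, then $\Phi+m$ is bounded, and we absorb $\Phi$ into $m$. Otherwise (H) allows us to apply Lemma 5(b) to $\Phi$. In both cases $m$ has a density integral over every set in $\mathcal J$. By Lemma 7 it is a diffuse measure. This proves (d).

To find the value of the integral, compute it along the divisions $\Delta_k$, using (7), Lemma 2 and Lemma 5(a). ∎

## 7. The fractional case, sharpness and the endpoint

**Proof of Corollary C.** Scaling gives $h(r)=cr^{n-s}$. By (3), every flux satisfies $|\Phi(T)|\le C\ell(T)^{n-s}$. In view of Theorem B, it remains to show that every additive $H$ with this bound is a flux. This is essentially the duality in [B1]. We include the argument, with constants depending on $H$.

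Let $u$ be a step function and write $M_k=M_{\Delta_k}$. The function $u-M_ku$ is a combination, with bounded coefficients, of $O(2^{k(n-1)})$ indicators of boxes with sides at most $2^{-k}$. Since $s<1$, we have $H(M_ku)\to H(u)$. Also
$$|H(M_{k+1}u-M_ku)|\le C2^{ks}\|u-M_ku\|_1\le C2^{k(n+s)}\iint_{|x-y|\le\sqrt n\,2^{-k}}|u(x)-u(y)|\,dx\,dy.$$
By (2) and (3), $|H(M_0u)|\le C\|u\|_1\le C[u]$. Summing over $k$ gives $|H(u)|\le C[u]$. The Hahn–Banach theorem now yields the representation (7). ∎

**Proposition 9.** *Let $n\ge2$, $\rho=0$ and $K\notin L^1$. There is a flux $\Phi$ with $\operatorname{osc}(\Phi;E)=\infty$ for $E=W\cap\{x_1<1/2\}$. Thus Theorems A and B fail without (H) for every such kernel.*

*Proof.* For step functions $u$,
$$|\hat u(\xi)|\int|e^{i\xi\cdot z}-1|K(z)\,dz\le2[u].$$
The integral is at least $\int(1-\cos(\xi\cdot z))K(z)\,dz$. This tends to infinity with $|\xi|$, by the Riemann–Lebesgue lemma applied to truncations of $K$. The same bound applies to $x_1u$, and $[x_1u]\le C([u]+\|u\|_1)\le C[u]$.

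So if the integers $N_j$ increase fast enough, the functional
$$\Phi(u)=\sum_jj\int x_1u(x)\cos(2\pi N_jx_2)\,dx$$
satisfies $|\Phi(u)|\le C[u]$ and is a flux. We may also assume $\sum j/N_j<\infty$. The continuous function
$$F(y)=\sum_j\frac{j\sin(2\pi N_jy)}{2\pi N_j}$$
has infinite variation, because its Fourier coefficients are not $O(1/N)$. If $\Delta_JF$ denotes its increment on $J$, then
$$\Phi(I\times J\times R)=\Big(\int_Ix_1\,dx_1\Big)\,\Delta_JF\,|R|.$$
The factor $R$ is absent when $n=2$.

Take a product division of mesh at most $2\delta$ with $I=[\frac12-\delta,\frac12+\delta)$ among its first-coordinate intervals. Bisecting $I\times J\times R$ along $x_1=\frac12$ changes $S_D(\Phi;E)$ by $-\frac12\delta^2\Delta_JF\,|R|$. Do this for all $R$ and all $J$ with $\Delta_JF>0$. For fixed $\delta$, a suitable partition of the second coordinate makes the total change arbitrarily large. ∎

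**Proof of Theorem E.** If $\operatorname{Per}(E)<\infty$, then $\partial^*E$ is countably $\mathcal H^{n-1}$-rectifiable [AFP, §3.5]. Sufficiency therefore follows from Theorem D(ii) and dominated convergence.

Conversely, suppose $|\mu|$ charges a countably rectifiable set. After changing the sign of $\mu$ and permuting coordinates, there is a compact $Z\subset(0,1)^n$ with $\mu|_Z\ge0$ and $\mu(Z)>0$, falling under one of two cases.

*Case 1: $\mathcal H^{n-1}(Z)=0$.* Covering by cubes gives figures $C_j$ decreasing to $Z$ with $\operatorname{Per}(C_j)\le2^{-j}$. Lemma 6 gives a set $E$ of finite perimeter with $\operatorname{osc}(\mu;E)\ge\mu(Z)$.

*Case 2: $Z$ lies in the graph $x_n=\phi(x')$ of some $\phi\in C^1(\mathbb R^{n-1})$.* Put $E=W\cap\{x_n<\phi(x')\}$ and $Q^\pm=[-2,2]^n\mp e_n$. Since $\nabla\phi$ is bounded on the projection of $Z$, there is $c>0$ with the following property. For each $x\in Z$ and all small $r$, the proportion of $E$ in $x+rQ^+$ exceeds $\frac12+c$, and its proportion in $x+rQ^-$ is below $\frac12-c$.

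Fix $\varepsilon>0$ and a figure $A$ with $Z\subset\operatorname{int}A$ and $|\mu|(A\setminus Z)<\varepsilon$. We use Morse's covering theorem [M]: if $Q$ is a fixed convex body with $0$ in its interior, then any family containing arbitrarily small sets $x+rQ$ for each $x\in Z$ has a disjoint subfamily covering $|\mu|$-almost all of $Z$.

Apply this to $Q^+$ and to $Q^-$, using only cubes inside $A$ with $|\mu|$-null boundary. We obtain packings $\pi^\pm$ of arbitrarily small mesh, each covering all of $Z$ except $\mu$-measure less than $\varepsilon$. Complete them to divisions $D^\pm$ of equally small mesh that use the same packing of $W\setminus A$. Then
$$S_{D^+}(\mu;E)-S_{D^-}(\mu;E)=\int_A(M_{D^+}1_E-M_{D^-}1_E)\,d\mu\ge2c(\mu(Z)-2\varepsilon)-3\varepsilon.$$
This is positive for small $\varepsilon$, so the density integral over $E$ does not exist. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.

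[B1] P. Bouafia, *Young integration with respect to Hölder charges*, arXiv:2401.15423.

[B2] P. Bouafia, *Non-absolute integration and application to Young geometric integration*, arXiv:2602.09151.

[CT] M. G. Crandall, L. Tartar, *Some relations between nonexpansive and order preserving mappings*, Proc. Amer. Math. Soc. 78 (1980), 385–390.

[G] W. Gustin, *Boxing inequalities*, J. Math. Mech. 9 (1960), 229–239.

[H] R. Henstock, *Interval Functions and their Integrals*, Ph.D. thesis, London, 1948; transcribed by P. Muldowney, arXiv:1702.08486.

[HLLW] M. Huang, P. Lahti, J. Li, Z. Wang, *Boxing inequalities for relative fractional perimeter and fractional Poincaré-type inequalities on John domains with the BBM factor*, arXiv:2604.21506.

[KLLZ] J. Kline, P. Lahti, J. Li, X. Zhou, *Geometric inequalities related to fractional perimeter: fractional Poincaré, isoperimetric, and boxing inequalities in metric measure spaces*, arXiv:2511.04187.

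[L] P. Lahti, *Strong approximation of sets of finite perimeter in metric spaces*, arXiv:1611.06162.

[LXY] F. Liu, Q. Xue, K. Yabuta, *Regularity and continuity of the multilinear strong maximal operators*, arXiv:1801.09828.

[M] A. P. Morse, *Perfect blankets*, Trans. Amer. Math. Soc. 61 (1947), 418–442.

[PS] A. C. Ponce, D. Spector, *A boxing inequality for the fractional perimeter*, arXiv:1703.06195.

[S] S. Saks, *Theory of the Integral*, 2nd ed., Warsaw, 1937.
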